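\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Util}{\mathtt{Util}}
\newcommand{\tUtil}{\tilde{\mathtt{U}}\mathtt{til}}
\newcommand{\ini}{\mathtt{ini}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dom}{dom}

\title{Implicit Submarket Closing from One Separation Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dud\'ik, Frongillo, and Wortman Vaughan that characterizes when a cost-function-based prediction market can stop paying for a publicly revealed fact while keeping its rewards for all other information. The proof works directly with traders' profits. Necessity holds because the best expected profit is a convex function of the trader's belief. Sufficiency follows from one lemma, which reads a profitable trade off a hyperplane separating two compact convex sets. The explicit cost function, the geometric sufficient condition, and the worst-case loss bound then take a few lines each.
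\end{abstract}

\section{INTRODUCTION}

A prediction market pays traders for information by selling them securities whose payoffs depend on a future outcome. A market on a tennis tournament, for instance, might list a security for each player and round, worth \$1 if that player wins in that round. Such a market can be run by an automated \emph{market maker}, which prices every trade using a convex \emph{cost function}~\cite{ACV,CP,Hanson}.

The outcome of a tournament becomes known in stages. Once a semifinal ends, spectators can make a riskless profit at the expense of a market maker that has not heard the result. Dud\'ik, Frongillo, and Wortman Vaughan~\cite{DFV}, henceforth DFV, ask whether the market maker can change its cost function, without learning the result, so that (1) the forecasts conditional on each possible result survive, (2) knowing the result alone earns nothing, and (3) any further knowledge earns what it did before. They call this \emph{implicit submarket closing}. Their main result~\cite[Theorem~2]{DFV} says that it is possible exactly when a certain function on a union of polytopes agrees there with its \emph{convex roof}, and that the conjugate of the roof is then a suitable cost function.

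The original proof, which is the only one we know of, narrows down the possible solutions in stages. It normalizes the new state, describes the new conjugate by a vector of unknown offsets, replaces that conjugate by a roof, and finally solves for the offsets. It rests on six auxiliary results (Theorem~1, Propositions~1--2, and Lemmas~1--3 of~\cite{DFV}). These use Sion's minimax theorem, the continuity of closed convex functions on polyhedra, and the biconjugation theorem.

We prove the same theorem, under the same assumptions, from two observations:
\begin{itemize}
\item Goals (2) and (3) dictate the best expected profit in the new market at every belief that is possible after the revelation. Best expected profit is always convex in the belief, so the dictated values must have a convex extension. This proves necessity with no analysis of the new cost function or state.
\item If a market charges $f^*(r)$ for the bundle $r$, where $f$ need not be convex, then the profit that can be guaranteed over a convex set of beliefs is the infimum of the roof of $f$ on that set (Lemma~\ref{lem:sep}). This formula evaluates every utility that we need in both the old and the new market, and so proves sufficiency.
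\end{itemize}
The four reduction stages disappear, and so do the three theorems just listed. Beyond the definition of the model, we rely on two elementary facts about compact sets (Appendix~\ref{app:convex}). Sec.~\ref{sec:setting} sets up the model and states the lemma, and Sec.~\ref{sec:sudden} presents the theorem and its consequences. We do not treat DFV's separate results on gradually decreasing utility.

The model, the theorem, and the roof construction are due to DFV, and our ingredients also have precedents. Convexity of the best expected payoff is classical in the study of scoring rules~\cite{Savage}, and Frongillo and Kash~\cite{FK} build general characterizations of truthfulness on it. Peters and Wakker~\cite{PW} study convex extensions from non-convex domains. Lemma~\ref{lem:sep} is a form of standard convex duality. For convex $f$ it is essentially Theorem~1 of DFV; see also Kroer et al.~\cite{KDLB}. For a single belief it amounts to closedness of the roof; compare Bucicovschi and Lebl~\cite[Lemma~2.5]{BL}. We borrow the device of truncating an epigraph from DFV's proof of their Proposition~2. Our contribution is the direct argument, in which one separation covers both of these cases and the reductions are not needed.

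\section{SETTING AND DESIDERATA}
\label{sec:setting}

This section recalls the model of DFV and states our only lemma. Proofs of the numbered statements appear in the appendix.

\subsection{COST FUNCTIONS}

For $f:\reals^K\to(-\infty,\infty]$, let $\dom f$ be the set on which $f$ is finite, and let $f^*(q)=\sup_\mu[\mu\cdot q-f(\mu)]$ be its \emph{conjugate}.

There is a finite set $\Omega$ of outcomes, and there are $K$ securities with payoffs $\rho:\Omega\to\reals^K$. The \emph{price space} $\M$ is the convex hull of $\rho(\Omega)$, and its points are called \emph{beliefs}. A market with a convex cost function $C:\reals^K\to\reals$ and state $q$ sells the bundle $r\in\reals^K$ for $C(q+r)-C(q)$ and moves to the state $q+r$. The bundle later pays $\rho(\omega)\cdot r$.

The market is \emph{arbitrage-free} if no bundle is profitable in every outcome, and has \emph{bounded loss} if the traders' total profit is bounded above. As in~\cite{ACV,DFV}, the initial cost function has these properties and is given in the form
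\[
  C=R^*,\qquad\text{where } R=C^* \text{ and } \dom R=\M .
\]
We assume neither differentiability nor strict convexity. Being a supremum of affine functions, $R$ is convex and lower semicontinuous. It is bounded on $\M$, below by $-C(0)$ and above by $\max_\omega R(\rho(\omega))$.

\subsection{OBSERVATIONS AND SWITCHES}

At a known time, the traders learn the value of a function $X$ on $\Omega$, and the market maker does not. Let $\X=X(\Omega)$. For $x\in\X$, the beliefs compatible with $X=x$ form the polytope
\[
  \M^x=\conv\{\rho(\omega):X(\omega)=x\}.
\]
These polytopes may overlap. Just before the revelation, the market maker looks at the current state $s$ and \emph{switches} to a cost function $\tilde C=\mathtt{NewCost}(s)$ and a state $\tilde s=\mathtt{NewState}(s)$. This is Protocol~1 of DFV. The switch may depend on $s$ in any way, so we fix an arbitrary $s$ for the rest of the paper.

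\subsection{UTILITY FOR INFORMATION}

Information is valued by the profit that it allows a trader to make.

\begin{definition}
The \emph{utility} of a non-empty compact convex set $Z\subseteq\reals^K$ in the state $q$ is
\[
  \Util(Z;q)=\sup_{r\in\reals^K}\,\min_{\mu\in Z}\,\bigl[\mu\cdot r-C(q+r)+C(q)\bigr].
\]
We write $\Util(\mu;q)$ when $Z=\{\mu\}$, and $\Util(X{=}x;q)$ when $Z=\M^x$.
\end{definition}

A linear function attains its minimum over $\M^x$ at some $\rho(\omega)$ with $X(\omega)=x$. Hence $\Util(X{=}x;q)$ is the supremum of the profits guaranteed by knowing that $X=x$, which is how DFV define it.

\begin{definition}
The \emph{excess utility} of a belief $\mu\in\M^x$ is
\[
  \Util(\mu\mid X{=}x;q)=\Util(\mu;q)-\Util(X{=}x;q).
\]
Its zeros in $\M^x$ are the \emph{conditional price vectors}. They form the set $p(X{=}x;q)$.
\end{definition}

\subsection{DESIDERATA}

Tildes mark quantities computed from $\tilde C$. A switch achieves \emph{implicit submarket closing} if it meets the three conditions of Table~\ref{tab:des}.

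\begin{table}[ht]
\centering
\caption{The desiderata of DFV, each required for all $x\in\X$.}
\label{tab:des}
\smallskip
\begin{tabular}{ll}
\toprule
\textsc{CondPrice} & $\tilde p(X{=}x;\tilde s)=p(X{=}x;s)$\\[2pt]
\textsc{ZeroUtil} & $\tUtil(X{=}x;\tilde s)=0$\\[2pt]
\textsc{ExUtil} & $\tUtil(\mu\mid X{=}x;\tilde s)=\Util(\mu\mid X{=}x;s)$ for all $\mu\in\M^x$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{CONVEX ROOF AND UTILITY}
\label{sec:roof}

The \emph{convex roof} $\conv f$ of a function $f$ that is bounded below is the largest convex function $g$ with $g\le f$. The following lemma expresses utilities as values of a roof.

\begin{lemma}
\label{lem:sep}
Let $f:\reals^K\to[0,\infty]$ be lower semicontinuous, with a compact domain on which it is bounded. For every non-empty compact convex set $Z\subseteq\dom f$,
\[
  \sup_{r\in\reals^K}\,\min_{\mu\in Z}\,\bigl[\mu\cdot r-f^*(r)\bigr]
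  =\inf_{\mu\in Z}\,(\conv f)(\mu).
\]
\end{lemma}

The left-hand side is the utility of $Z$ in a market that currently charges $f^*(r)$ for the bundle $r$. The old market is of this kind. Indeed, put
\[
  U(\mu)=\Util(\mu;s),\qquad \ell(\mu)=\mu\cdot s-C(s).
\]
Taking $r=0$ shows that $U\ge0$. The identity $R=C^*$ gives $U=R-\ell$, and then $C=R^*$ gives $C(s+r)-C(s)=U^*(r)$. Since $U$ is convex, Lemma~\ref{lem:sep} with $f=U$ yields
\begin{equation}
\label{eq:b}
  \hat b^x:=\Util(X{=}x;s)=\min_{\mu\in\M^x}U(\mu),
\end{equation}
where lower semicontinuity ensures that the minimum is attained. Thus conditional price vectors exist, and each $\hat\mu^x\in p(X{=}x;s)$ satisfies $\hat b^x=R(\hat\mu^x)+C(s)-\hat\mu^x\cdot s$. This last formula is DFV's definition of $\hat b^x$.

\section{SUDDEN REVELATION}
\label{sec:sudden}

We first restate the desiderata as prescribed values of the new utility, and then determine when a market can have those values.

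\subsection{RESTATING THE OBJECTIVE}

Collect the excess utilities of the old market into the functions
\[
  E^x(\mu)=
  \begin{cases}
    U(\mu)-\hat b^x&\text{if }\mu\in\M^x,\\
    \infty&\text{otherwise,}
  \end{cases}
  \qquad\qquad
  E=\min_{x\in\X}E^x .
\]
Each $E^x$ is convex, lower semicontinuous, and bounded on $\M^x$. By Eq.~\eqref{eq:b}, its minimum is $0$.

Conditional price vectors are the zeros of the excess utility, so \textsc{ExUtil} implies \textsc{CondPrice}. Substituting \textsc{ZeroUtil} into \textsc{ExUtil}, we see that implicit submarket closing is the same as \textsc{ZeroUtil} together with
\begin{equation}
\label{eq:goal}
  \tUtil(\mu;\tilde s)=E^x(\mu)\qquad\text{for all $x\in\X$ and $\mu\in\M^x$.}
\end{equation}

\subsection{IMPLICIT SUBMARKET CLOSING}

DFV state their criterion in terms of the function obtained by lowering $R$ by $\hat b^x$ on each $\M^x$:
\[
  R^{\hat b}(\mu)=\min\{R(\mu)-\hat b^x:\ x\in\X,\ \mu\in\M^x\},
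  \qquad\text{with }\min\emptyset=\infty .
\]

\begin{definition}
A function is \emph{consistent} with $R^{\hat b}$ if it equals $R-\hat b^x$ on $\M^x$ for every $x\in\X$.
\end{definition}

If two polytopes with different offsets overlap, then no function is consistent. This agrees with the convention of DFV, who leave $R^{\hat b}$ undefined in that case.

\begin{theorem}[DFV, Theorem~2]
\label{thm:main}
A switch satisfying \textsc{CondPrice}, \textsc{ExUtil}, and \textsc{ZeroUtil} exists if and only if $\conv R^{\hat b}$ is consistent with $R^{\hat b}$. When it is, one such switch is $\tilde s=s$ and $\tilde C=(\conv R^{\hat b})^*$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. The functions $R^{\hat b}$ and $E$ differ only by the affine function $\ell$, so consistency says that the values prescribed by Eq.~\eqref{eq:goal} have a convex extension. Any successful switch supplies such an extension, namely its own utility. Conversely, the stated switch charges $E^*(r)$ for the bundle $r$, so Lemma~\ref{lem:sep} gives its utilities.

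\subsection{CONSTRUCTING THE COST FUNCTION}

The explicit formula of DFV can be read off directly. Let $C^x(q)=\sup_{\mu\in\M^x}[\mu\cdot q-R(\mu)]$.

\begin{proposition}[DFV, Proposition~2]
\label{prop:cost}
The cost function of Theorem~\ref{thm:main} is $\tilde C(q)=\max_{x\in\X}\,[\hat b^x+C^x(q)]$, and its offsets are $\hat b^x=C(s)-C^x(s)$.
\end{proposition}

Working with $E$ also shortens DFV's two calculations on the square.

\begin{example}\emph{Square.}
Let $\Omega=\{0,1\}^2$, $\rho(\omega)=\omega$, and $C(q)=\sum_{i=1}^2\ln(1+e^{q_i})$. Writing $\pi_i=e^{s_i}/(1+e^{s_i})$, we have $U(\mu)=\sum_{i=1}^2\mathrm{kl}(\mu_i\|\pi_i)$, where $\mathrm{kl}$ is the binary relative entropy.

If $X=\omega_1$, then $E(\mu)=\mathrm{kl}(\mu_2\|\pi_2)$ on both edges $\M^x=\{x\}\times[0,1]$. This expression is convex on the whole square, so closing is possible. The new market charges
\[
  E^*(r)=\max\{0,r_1\}+\ln(1-\pi_2+\pi_2e^{r_2}).
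\]

If $X=\omega_1+\omega_2$, then $E$ vanishes at $(0,0)$ and $(1,1)$, so its roof vanishes at the center of the square. The center lies in $\M^1$, so consistency requires it to minimize $U$ on $\M^1$. The derivative of $U(\lambda,1-\lambda)$ at $\lambda=\frac12$ is $s_2-s_1$. Closing is therefore impossible when $s_1\ne s_2$.
\end{example}

Appendix~\ref{app:faces} derives the geometric sufficient condition for closing, and Appendix~\ref{app:loss} shows that the switch keeps the original bound on the market maker's loss.

\appendix

\section{CONVEX ANALYSIS}
\label{app:convex}

We use two facts about subsets of $\reals^n$.
\begin{itemize}
\item The convex hull of a compact set is compact~\cite[Theorem~17.2]{Rock}. In both of our applications the set is a finite union of compact convex sets, so its hull is simply a continuous image of their product with a simplex.
\item If $A$ and $B$ are disjoint non-empty compact convex sets, then some vector $v$ satisfies $v\cdot y<v\cdot z$ for all $y\in A$ and $z\in B$~\cite[Corollary~11.4.2]{Rock}. One can take $v=z_0-y_0$ for a closest pair $(y_0,z_0)\in A\times B$.
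\end{itemize}

\section{PROOFS FROM SECTION~\ref{sec:roof}}

\subsection{PROOF OF LEMMA~\ref{lem:sep}}

For each $r$, the affine function $\mu\mapsto\mu\cdot r-f^*(r)$ lies below $f$, and hence below $\conv f$. This proves ``$\le$''.

For ``$\ge$'', take any $t<\inf_Z\conv f$, and let $L$ be an upper bound for $f$ on its domain. The set
\[
  S=\{(\nu,u):\ f(\nu)\le u\le L\}
\]
is compact. Its convex hull lies on or above the graph of $\conv f$, and so is disjoint from $Z\times\{t\}$. Separating these two compact convex sets gives $r\in\reals^K$ and $a\in\reals$ such that
\[
  \nu\cdot r-a f(\nu)<\mu\cdot r-a t
  \qquad\text{for all $\nu\in\dom f$ and $\mu\in Z$.}
\]
Since $f>t$ on $Z$, the choice $\nu=\mu$ shows that $a>0$, and we rescale so that $a=1$. Taking the supremum over $\nu$ now gives $\mu\cdot r-f^*(r)\ge t$ for all $\mu\in Z$. \qed

\section{PROOFS FROM SECTION~\ref{sec:sudden}}

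\subsection{PROOF OF THEOREM~\ref{thm:main}}
\label{app:main}

We have $R^{\hat b}=E+\ell$ with $\ell$ affine, so $\conv R^{\hat b}=(\conv E)+\ell$. Consistency therefore means that
\begin{equation}
\label{eq:cons}
  \conv E=E^x\quad\text{on $\M^x$, for every $x\in\X$.}
\end{equation}

\paragraph{Necessity.}
Take any successful switch and let $\tilde U(\mu)=\tUtil(\mu;\tilde s)$. As a supremum of affine functions, $\tilde U$ is convex. By Eq.~\eqref{eq:goal} it lies below every $E^x$, hence below $E$, and hence below $\conv E$. On $\M^x$ we obtain
\[
  E^x=\tilde U\le\conv E\le E\le E^x,
\]
which proves Eq.~\eqref{eq:cons}.

\paragraph{Sufficiency.}
Let $\tilde s=s$ and $\tilde C=(\conv R^{\hat b})^*$. A function and its roof have the same affine minorants, and so the same conjugate. Thus
\begin{equation}
\label{eq:new}
  \tilde C(s+r)=(R^{\hat b})^*(s+r)=E^*(r)+C(s).
\end{equation}
Since $E^*(0)=-\min E=0$, the new market charges $E^*(r)$ for the bundle $r$. The function $E$ inherits the hypotheses of Lemma~\ref{lem:sep} from the finitely many $E^x$. For $x\in\X$ and $\mu\in\M^x$, the lemma gives
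\[
  \tUtil(X{=}x;s)=\inf_{\M^x}\,\conv E,
  \qquad
  \tUtil(\mu;s)=(\conv E)(\mu).
\]
Under Eq.~\eqref{eq:cons}, the first quantity is $\min E^x=0$ and the second is $E^x(\mu)$. These are \textsc{ZeroUtil} and Eq.~\eqref{eq:goal}.

Finally, $\tilde C$ is a valid cost function. By Eq.~\eqref{eq:new}, it is a supremum of affine functions with slopes in $\M$ and bounded intercepts. It is therefore finite and convex, and it satisfies $\tilde C(q+r)-\tilde C(q)\ge\min_\omega\rho(\omega)\cdot r$, which rules out arbitrage. Its loss is bounded because $\rho(\omega)\cdot r-E^*(r)\le E(\rho(\omega))<\infty$. \qed

\subsection{PROOF OF PROPOSITION~\ref{prop:cost}}

By Eq.~\eqref{eq:new},
\[
  \tilde C(q)=(R^{\hat b})^*(q)
  =\max_{x\in\X}\,\sup_{\mu\in\M^x}\bigl[\mu\cdot q-R(\mu)+\hat b^x\bigr]
  =\max_{x\in\X}\,\bigl[\hat b^x+C^x(q)\bigr].
\]
By Eq.~\eqref{eq:b}, $\hat b^x=\min_{\mu\in\M^x}[R(\mu)+C(s)-\mu\cdot s]=C(s)-C^x(s)$. \qed

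\section{SUFFICIENT CONDITIONS}
\label{app:faces}

A convex set $F\subseteq\M$ is a \emph{face} if $\lambda\mu_1+(1-\lambda)\mu_2\in F$, with $\mu_1,\mu_2\in\M$ and $0<\lambda<1$, forces $\mu_1,\mu_2\in F$. DFV show that closing is possible when the sets $\M^x$ are disjoint faces. They treat separately an example with three faces and one interior point~\cite[Appendix~G]{DFV}. The next statement covers both.

\begin{proposition}
Suppose that each $\M^x$ is either a single point or a face of $\M$ that meets no $\M^y$ with $y\ne x$. Then implicit submarket closing is possible for every $C$ and $s$.
\end{proposition}

\begin{proof}
We check Eq.~\eqref{eq:cons} for each $x$, starting from $0\le\conv E\le E^x$. If $\M^x$ is a point, then $E^x=0$ there and equality holds.

Otherwise, let $g$ equal $E^x$ on $\M^x$, zero on $\M\setminus\M^x$, and $\infty$ outside $\M$. Then $g\le E$, because $\M^x$ meets no other $\M^y$. To see that $g$ is convex, let $\mu=\lambda\mu_1+(1-\lambda)\mu_2$ with $\mu_1,\mu_2\in\M$ and $0<\lambda<1$. If $\mu\notin\M^x$, the convexity inequality holds because $g(\mu)=0$ and $g\ge0$. If $\mu\in\M^x$, then $\mu_1,\mu_2\in\M^x$, and it holds because $E^x$ is convex. Hence $\conv E\ge g=E^x$ on $\M^x$.
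\end{proof}

\section{WORST-CASE LOSS}
\label{app:loss}

Suppose that the market opens in the state $s^{\ini}$. Without a switch, its worst-case loss in the outcome $\omega$ is $\Util(\rho(\omega);s^{\ini})$. We recover DFV's result that the switch preserves this bound~\cite[Appendix~H]{DFV}.

\begin{proposition}
With the switch of Theorem~\ref{thm:main}, the market maker's total loss in the outcome $\omega$ is at most $\Util(\rho(\omega);s^{\ini})$.
\end{proposition}

\begin{proof}
Let $\mu=\rho(\omega)$. The trades made before the switch earn
\[
  \mu\cdot(s-s^{\ini})-C(s)+C(s^{\ini})=\Util(\mu;s^{\ini})-U(\mu).
\]
If the later trades sum to $r$, they earn $\mu\cdot r-E^*(r)\le E(\mu)\le U(\mu)$, since the offsets $\hat b^x$ are non-negative. Adding the two amounts gives the bound.
\end{proof}

\end{document}
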